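# The Cost of Independent Samples under a Poincaré Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poincaré inequality makes correlations along the Langevin dynamics decay at a dimension-free rate. We ask whether it also makes independent samples cheap once the burn-in has been paid for, and we show that it does not, for any algorithm. Consider smooth targets on $\mathbb R^d$ whose smoothness constant times Poincaré constant is at most $\kappa$. Producing $N$ new, approximately independent samples requires $\widetilde\Omega(N\sqrt{\kappa d})$ queries to the potential and its gradient, even given polynomially many exact samples and a global minimizer. Under a log-Sobolev inequality, $\kappa d^{o(1)}$ queries per sample are known to suffice. For reversible Markov chains with steps of the usual size, including the Langevin dynamics and the Proximal Sampler, we show that every $\Phi$-mutual information can remain large for $\widetilde\Omega(\kappa d)$ steps at stationarity. This is optimal up to logarithmic factors. Both results come from targets concentrated near a randomly embedded flat torus.

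**Keywords:** Langevin dynamics, proximal sampler, $\Phi$-mutual information, Poincaré inequality, query complexity, lattices

## 1. Introduction

Suppose we need many nearly independent samples from a distribution $\nu\propto e^{-f}$ on $\mathbb R^d$. The usual practice is to run one Markov chain, discard a burn-in period, and keep every $k$-th iterate. The burn-in is paid once. The gap $k$ is paid for every sample, so it eventually dominates the cost.

Liang, Mitra and Wibisono (2025) quantified this gap through the $\Phi$-mutual information between iterates. For strongly log-concave targets, and iterates that satisfy a $\Phi$-Sobolev inequality, they proved exponential decay along the Langevin dynamics, the Unadjusted Langevin Algorithm (ULA) and the Proximal Sampler. They asked whether such guarantees can be obtained from isoperimetry alone, for example from a Poincaré inequality.

There is reason to hope so. If $f$ is $1$-smooth and $\nu$ has Poincaré constant $\kappa$, then all correlations along the stationary Langevin dynamics decay like $e^{-t/\kappa}$. Mixing bounds under a Poincaré inequality do carry an extra factor $d$, but it comes from the initial Rényi divergence (Chewi et al., 2022). From a warm start, $\kappa d^{o(1)}$ gradient queries produce a sample (Guo et al., 2026). One might therefore expect the dimension to affect only the first sample. We show that it affects every sample.

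**Contributions.** We prove two lower bounds, for $C\log d\le\kappa\le \mathrm{poly}(d)$.

- *Every algorithm* needs $\Omega(\sqrt{\kappa d}/\log^{3/2}d)$ queries per new independent sample, even if it is given polynomially many exact samples (Theorem 1). For polylogarithmic $\kappa$, the cost per sample is thus at least $d^{1/2-o(1)}$ under a Poincaré inequality, against $d^{o(1)}$ under a log-Sobolev inequality.
- *Every reversible chain with short steps* needs $\Omega(\kappa d/\log^2 d)$ steps to become independent of an exact starting sample (Theorem 2). The Proximal Sampler needs only $O(\kappa d\log\kappa)$ steps (Proposition 1). The worst-case ratio of the independence time to the correlation time is therefore $d$, up to logarithms.

To our knowledge, Theorem 1 is the first polynomial-in-$d$ lower bound for smooth, well-conditioned sampling that holds in the presence of exact samples. Appendix A discusses earlier work and the origin of our tools.

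### 1.1 Flat Tori

Let $\mathbb T=\mathbb R^m/\Lambda$, where neither the lattice $\Lambda$ nor its dual has short vectors. The dual controls the spectral gap of $\mathbb T$, while $\Lambda$ controls distances. Scale $\mathbb T$ to have unit spectral gap. Two independent points are then at distance of order $m$, whereas Brownian motion travels only $\sqrt{mt}$ in time $t$. So correlations decay in time $1$, and independence takes time $m$.

This phenomenon is classical on the torus. Our task is to reproduce it with a smooth density on all of $\mathbb R^d$, and to keep algorithms from jumping ahead. We embed $\mathbb T$ by a Gaussian random field and concentrate the target near the image. The embedding can then be followed locally, but it cannot be predicted far from the points already seen.

## 2. Preliminaries

We take $f\in C^2(\mathbb R^d)$ and call $\nu\propto e^{-f}$ *$L$-smooth* if $\|\nabla^2f\|\le L$. The Poincaré constant $C_{\mathsf P}(\nu)$ is the least constant such that $\mathrm{Var}_\nu(u)\le C_{\mathsf P}(\nu)\,\mathbb E_\nu|\nabla u|^2$ for all smooth $u$. The product $LC_{\mathsf P}(\nu)$ is invariant under rescaling, so we work with
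$$\mathcal P(d,\kappa)=\{\nu \text{ on }\mathbb R^d:\ \nu\text{ is 1-smooth and } C_{\mathsf P}(\nu)\le\kappa\}.$$

Fix $A\ge1$. The letters $C,c$ denote positive absolute constants, and $C_A,c_A$ denote positive constants that depend only on $A$. Throughout, we assume
$$d\ge C_A,\qquad C_A\log d\le\kappa\le d^A. \tag{1}$$
Norms of higher derivatives are operator norms of multilinear maps.

### 2.1 $\Phi$-Mutual Information

For convex $\Phi$ with $\Phi(1)=0$, the $\Phi$-mutual information $\mathsf{MI}_\Phi(X;Y)$ is the $\Phi$-divergence of the joint law from the product of the marginals. We write $\mathsf{MI}$ for the Kullback–Leibler case and $\mathsf{MI}_{\mathsf{TV}}$ for total variation.

Suppose an event has probability at least $p$ under the joint law and at most $q<p$ under the product law. The data processing inequality gives
$$\mathsf{MI}_\Phi(X;Y)\ge B_\Phi(p,q):=q\,\Phi\Big(\frac pq\Big)+(1-q)\,\Phi\Big(\frac{1-p}{1-q}\Big). \tag{2}$$
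In particular, $\mathsf{MI}_{\mathsf{TV}}\ge p-q$ and $\mathsf{MI}\ge p\log(1/q)-\log2$.

### 2.2 The Query Model

An algorithm receives independent exact samples $X_1,\dots,X_{N_0}\sim\nu$ and a global minimizer of $f$. It makes at most $Q$ adaptive queries, each of which returns $(f(x),\nabla f(x))$ at a point of its choice. It then outputs $Y_1,\dots,Y_N\in\mathbb R^d$. Randomness and computation are free. The goal is for the inputs and outputs together to look like $N_0+N$ independent samples.

### 2.3 Markov Chains with Short Steps

A stationary Markov chain $(X_k)$ with $X_k\sim\nu\in\mathcal P(d,\kappa)$ has *short steps* if
$$\mathbb P\big(|X_1-X_0|>10\sqrt d\big)\le(\kappa d)^{-2}.$$
Smoothness makes this the natural scale, as the next lemma shows. We prove it in Appendix E.1.

**Lemma 1.** *For $0<\eta\le1$, the following chains are reversible and have short steps:*

- *the Langevin dynamics $dX_t=-\nabla f(X_t)\,dt+\sqrt2\,dW_t$, observed at times $k\eta$;*
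- *the Metropolis-adjusted Langevin algorithm with step size $\eta$;*
- *exact Hamiltonian Monte Carlo with full velocity refreshment and integration time $\eta$;*
- *the Proximal Sampler, which draws $Y_k\sim\mathcal N(X_k,\eta I)$ and then draws $X_{k+1}$ with density proportional to $\exp(-f(x)-|x-Y_k|^2/2\eta)$.*

## 3. The Cost of Independence for General Algorithms

Our main result says that the cost of independence cannot be amortized, and that exact samples do not remove it.

**Theorem 1.** *Assume (1), and let $0\le N_0\le d^A$ and $1\le N\le d^A$. For every algorithm that makes*
$$Q\le c_A\,N\,\frac{\sqrt{\kappa d}}{\log^{3/2}d}$$
*queries, there is $\nu\in\mathcal P(d,\kappa)$ such that*
$$\mathsf{TV}\Big(\mathsf{law}(X_1,\dots,X_{N_0},Y_1,\dots,Y_N),\ \nu^{\otimes(N_0+N)}\Big)\ge1-e^{-c_Ad/\log d}.$$

An algorithm given one sample can always return that sample. With few queries, every accurate answer stays strongly dependent on it.

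**Corollary 1.** *Let $N_0=N=1$. Suppose an algorithm obeys the query bound of Theorem 1 and satisfies $\mathsf{TV}(\mathsf{law}(Y_1),\nu)\le1/4$ for all $\nu\in\mathcal P(d,\kappa)$. Then for some $\nu\in\mathcal P(d,\kappa)$ and every $\Phi$,*
$$\mathsf{MI}_\Phi(X_1;Y_1)\ge B_\Phi\big(0.7,\,e^{-c_Ad/\log d}\big).$$
*In particular, $\mathsf{MI}(X_1;Y_1)\ge c_Ad/\log d$.*

We prove both statements in Appendix D. For comparison, Guo et al. (2026) sample from a given minimizer with $\kappa d^{1+o(1)}$ queries under a Poincaré inequality. They need $\kappa d^{o(1)}$ queries when $\kappa$ bounds the log-Sobolev constant. Independent runs of their algorithm give the same costs per sample in our model. Theorem 1 therefore separates the two inequalities by a power of $d$ whenever $\kappa\le d^{1-\Omega(1)}$.

### 3.1 Proof Sketch of Theorem 1

We take $m\asymp d/\log d$ and a torus $\mathbb T$ whose shortest closed geodesic has length $D\asymp\sqrt{\kappa d}/\log d$. The target is concentrated near
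$$\{(\varphi(\theta),\psi(\theta)):\theta\in\mathbb T\}\subset\mathbb R^d.$$
The map $\varphi$ is public, and it lets a query name a point $\theta$. The map $\psi$ is random and hidden, with correlation length $1$. Outside a tube around this set, $f$ is a fixed quadratic. A query therefore learns about $\psi(\theta)$ only if it has already guessed $\psi(\theta)$ approximately.

The first difficulty is the Poincaré inequality, which must hold on all of $\mathbb R^d$. We cancel the volume distortion of the embedding exactly, so that the target is uniform along the torus. We center the outer quadratic at a point of the torus, so that it drains into the tube. This creates saddle points on the wall of the tube, and we shape the wall so that they are all strongly unstable (Lemma 7).

The second difficulty is that exact values of an analytic field can be extrapolated. We therefore assemble $\psi$ from slightly perturbed Taylor polynomials (Lemma 5). A query then reveals only polynomially many noisy linear measurements, and these say almost nothing beyond distance $K\asymp\sqrt{\log d}$. Independent samples are at distance at least $D/4$ from one another, so each new one costs order $D/K$ queries.

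## 4. The Cost of Independence for Reversible Chains

A general algorithm can travel along a straight line in the torus. A reversible chain can only diffuse, and the lower bound is then essentially squared.

**Theorem 2.** *Assume (1). There is $\nu\in\mathcal P(d,\kappa)$ with the following property. For every stationary reversible Markov chain with law $\nu$ and short steps, every $\Phi$, and every $k\le c_A\kappa d/\log^2d$,*
$$\mathsf{MI}_\Phi(X_0;X_k)\ge B_\Phi\big(0.98,\,e^{-c_Ad/\log d}\big).$$
*In particular, $\mathsf{MI}_{\mathsf{TV}}(X_0;X_k)\ge0.97$ and $\mathsf{MI}(X_0;X_k)\ge c_Ad/\log d$.*

By Lemma 1, this covers the Langevin dynamics up to time $t=c_A\kappa d/\log^2d$. At that time, every correlation between a function of $X_0$ and a function of $X_t$ is at most $\exp(-c_Ad/\log^2d)$. Yet one test still distinguishes $(X_0,X_t)$ from an independent pair.

Consequently, a Poincaré inequality and smoothness imply no bound of the form
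$$\mathsf{MI}_\Phi(X_0;X_t)\le \mathrm{poly}(d)\,e^{-ct/\kappa}$$
for any strictly convex $\Phi$. The chi-squared information does contract at rate $2/\kappa$, but on our target it starts from a value that is nearly exponential in $d$.

The following routine consequence of Chen et al. (2022) shows that Theorem 2 is sharp up to logarithms.

**Proposition 1.** *Let $\nu\in\mathcal P(d,\kappa)$ and $0<\epsilon<1$. The stationary Proximal Sampler with $\eta=1$ satisfies $\mathsf{MI}_{\mathsf{TV}}(X_0;X_k)\le\epsilon$ for all $k\ge C\epsilon^{-1}\kappa d\log\kappa$.*

### 4.1 Proof Sketch of Theorem 2

A short step moves the torus coordinate by less than $1$. We lift these moves to $\mathbb R^m$ and apply the following form of Ball's (1992) Markov type inequality.

**Lemma 2.** *Let $(X_k)$ be a stationary reversible Markov chain. Let $\Delta(x,y)=-\Delta(y,x)\in\mathbb R^m$ satisfy $|\Delta|\le1$. Then $\mathbb E\big|\sum_{i<k}\Delta(X_i,X_{i+1})\big|^2\le k$.*

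Covering the distance $D/4$ therefore takes order $D^2$ steps. The full proofs are in Appendix E.

## 5. Discussion

Under a Poincaré inequality, uncorrelated samples and independent samples have polynomially different costs. For reversible chains with short steps we have determined the gap up to logarithms.

Three questions remain. First, our bound for general algorithms is not matched by an upper bound: the cost per sample lies between $\widetilde\Omega(\sqrt{\kappa d})$ and $\kappa d^{1+o(1)}$. Second, Theorem 2 does not cover ULA, which does not preserve $\nu$, or nonreversible chains. Implementations of these by gradient queries fall only under Theorem 1. Third, our construction needs $\kappa\gtrsim\log d$, and we do not know whether constant $\kappa$ is possible.

## Appendix A. Additional Related Works

Upper bounds on information between iterates are due to Liang et al. (2025), and to Bou-Rabee, Mitra and Wibisono (2026) for unadjusted Hamiltonian Monte Carlo. Axelrod et al. (2020) study the production of new samples from old ones without an oracle.

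Published query lower bounds concern the first sample. Chewi et al. (2023) treat log-concave targets. For well-conditioned log-concave targets, OpenAI (2026) proves an upper bound $d^{o(1)}$ and a lower bound $\Omega(\log d)$. Zhou and Suzuki (2026) prove an $\Omega(\kappa)$ bound under a log-Sobolev inequality. He and Zhang (2025) obtain exponential bounds without isoperimetry. Guo et al. (2026) show that an arbitrary stationary point is not an adequate initialization under a Poincaré inequality. Their example places the target far away, so one exact sample removes the obstruction.

Several ingredients below are classical. Khot and Naor (2006) used lattices with good duals to obtain flat tori that are far from Hilbert space. The mixing time of Brownian motion on a torus is essentially the squared smoothing parameter of Micciancio and Regev (2007). Our Poincaré argument uses IMS localization (Simon, 1983), and the use of unstable directions at saddles is familiar from Menz and Schlichting (2014). The covering in Lemma 5 is in the spirit of Erdős and Rogers (1962). Forcing an algorithm to uncover a hidden structure one piece at a time goes back to Nemirovski and Yudin (1983).

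## Appendix B. The Torus and Its Embedding

### B.1 The Torus

Set
$$m=\Big\lfloor \frac{c_0d}{\log d}\Big\rfloor,\qquad D=\frac{c_1\sqrt{\kappa d}}{\log d},\qquad d_1=\lceil d/2\rceil,\qquad d_2=\lfloor d/2\rfloor .$$
Here $c_0=c_*/(A+1)$, where $c_*\le1/8$ is an absolute constant fixed in Lemma 4. The constant $c_1=c_1(A)\le1$ is fixed after Lemma 7. The constant in (1) is chosen last. It ensures that $d$ is large and that $D^2\ge100m$.

We use the Conway–Thompson theorem (Milnor and Husemoller, 1973, Chapter II, Theorem 9.5). It gives, for every $m$, a lattice $\Lambda_0\subset\mathbb R^m$ that equals its dual and whose shortest nonzero vector has length $\lambda_0\ge c\sqrt m$. This lattice is integral and has covolume $1$, so $1\le\lambda_0\le\sqrt m$ by Minkowski's theorem. Define
$$\Lambda=(D/\lambda_0)\Lambda_0,\qquad \mathbb T=\mathbb R^m/\Lambda,\qquad \Gamma(\theta)=\sum_{\lambda\in\Lambda}e^{-|\theta+\lambda|^2/2}.$$

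**Lemma 3.**

*(a) We have $\mathrm{vol}(\mathbb T)\ge1$. For $0<t\le1$, the torus has a $t$-net of size at most $e^{c_*d}t^{-m}$.*

*(b) A ball of radius $D/4$ contains at most a fraction $2^{-m}$ of the volume.*

*(c) The uniform law on $\mathbb T$ has Poincaré constant at most $CD^2/m^2$.*

*(d) For $0\le j\le10$,*
$$\|\nabla^j\Gamma(\theta)\|\le C\big(e^{-\mathrm{dist}(\theta,0)^2/4}+e^{-m}\big).$$
*On $\{|\theta|<D/2\}$, the derivatives of $\Gamma(\theta)-e^{-|\theta|^2/2}$ of these orders are at most $Ce^{-m}$.*

**Proof.** (a) The volume is $(D/\lambda_0)^m\in[1,D^m]$. A ball of radius $t/2$ contains a cube of side $t/\sqrt m$. So a maximal $t$-separated set has at most $(D\sqrt m/t)^m\le(d^{A+1}/t)^m$ points.

(b) Open balls of radius $D/2$ embed in $\mathbb T$.

(c) The nonzero Laplace eigenvalues are $4\pi^2|\xi|^2$ for nonzero $\xi$ in the dual lattice $(\lambda_0/D)\Lambda_0$. They are at least $4\pi^2\lambda_0^4/D^2$.

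(d) We have $\|\nabla^je^{-|x|^2/2}\|\le Ce^{-|x|^2/4}$. At most one point of $\theta+\Lambda$ has norm below $D/2$. By a volume count, at most $(i+2)^m$ points have norm below $(i+1)D/2$. The points of norm at least $D/2$ therefore contribute at most $C\sum_{i\ge1}(i+2)^me^{-i^2D^2/16}\le Ce^{-m}$. ∎

### B.2 The Random Embedding

By Poisson summation, $\Gamma$ has positive, rapidly decaying Fourier coefficients. So it is the covariance of a smooth stationary Gaussian field on $\mathbb T$.

**Lemma 4.** *Let $d'\in\{d_1,d_2\}$. Let $\zeta:\mathbb T\to\mathbb R^{d'}$ have independent centered Gaussian coordinates with covariance $\Gamma/d'$. With probability at least $3/4$, for all $\theta,\theta'\in\mathbb T$ and $v\in\mathbb R^m$,*
$$\|\nabla^j\zeta(\theta)\|\le C\ \ (0\le j\le4),\qquad |\nabla\zeta(\theta)v|\ge\tfrac12|v|,\qquad |\zeta(\theta)-\zeta(\theta')|\ge c\min\{1,\mathrm{dist}(\theta,\theta')\}. \tag{3}$$

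**Proof.** Consider the Gaussian process $\langle u,\nabla^j\zeta(\theta)[v_1,\dots,v_j]\rangle$, indexed by $\theta$ and by unit vectors $u,v_i$. By Lemma 3(d), its canonical metric is at most $Cd^{-1/2}\min\{1,\varrho\}$, where $\varrho$ is the product metric. By Lemma 3(a), the index set has a $t$-net in $\varrho$ of size $(C/t)^{Cd}$. Dudley's entropy bound shows that the expected supremum is at most $C$. By Markov's inequality, the first part of (3) holds with probability at least $0.9$.

For fixed $\theta$ and a fixed unit vector $v$, the coordinates of $\nabla\zeta(\theta)v$ are independent with variance $(1+O(e^{-m}))/d'$. So its norm is at least $3/4$ except with probability $e^{-cd}$. A net of $\mathbb T\times S^{m-1}$ with small constant mesh has at most $e^{2c_*d}$ points. For small $c_*$, a union bound and the derivative bounds give the second part.

Taylor's formula now gives the third part when $\mathrm{dist}(\theta,\theta')\le c'$, for an absolute constant $c'$. When the distance is at least $c'/2$, each coordinate of $\zeta(\theta)-\zeta(\theta')$ has variance $2(\Gamma(0)-\Gamma(\theta-\theta'))/d'\ge c/d'$. The same net argument on $\mathbb T\times\mathbb T$ finishes the proof. ∎

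From now on, $\varphi:\mathbb T\to\mathbb R^{d_1}$ is a fixed smooth map that satisfies (3). The letter $\zeta$ denotes the random field with values in $\mathbb R^{d_2}$.

### B.3 The Hidden Map

Put $\delta=d^{-13}$. For $z$ in a finite set $Z\subset\mathbb T$, the *record at $z$* consists of the noisy partial derivatives
$$W_{z,\alpha}=\partial^\alpha\zeta(z)+\delta^3d_2^{-1/2}G_{z,\alpha},\qquad|\alpha|\le2.$$
The vectors $G_{z,\alpha}\sim\mathcal N(0,I_{d_2})$ are independent of each other and of $\zeta$. A record contains at most $d^2$ vectors.

**Lemma 5.** *There are a deterministic finite set $Z$ and a smooth random map $\psi:\mathbb T\to\mathbb R^{d_2}$ with the following properties.*

*(a) At most $d^2$ points of $Z$ lie within distance $\delta$ of any $\theta$. Their records determine $\psi$ in a neighborhood of $\theta$.*

*(b) With probability at least $1/2$, we have $\sup|\psi-\zeta|\le1/d$ and $\sup\|\nabla^j\psi\|\le C$ for $j\le2$.*

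**Proof.** Take a $(\delta/m)$-net of $\mathbb T$. By Lemma 3(a), it can have at most $e^d$ points. Draw a homogeneous Poisson process with mean count $d^{3/2}$ in a ball of radius $\delta(1-2/m)$. The mean count in a ball of radius $\delta(1+1/m)$ is then at most $30d^{3/2}$. With positive probability, around every net point the smaller ball is occupied and the larger ball contains at most $d^2$ points. Fix such an outcome $Z$. Every $\theta$ has a point of $Z$ within distance $\delta(1-1/m)$, and at most $d^2$ points within distance $\delta$. Also $|Z|\le d^2e^d$.

Take smooth bumps that equal $1$ on $B(z,\delta(1-1/m))$ and vanish outside $B(z,\delta)$, and divide each by their sum. This gives a partition of unity $(\omega_z)$ with $\|\nabla^j\omega_z\|\le C(d^3/\delta)^j$ for $j\le2$. Set
$$\psi=\sum_{z\in Z}\omega_zP_z,\qquad P_z(\theta)=\sum_{|\alpha|\le2}\frac{W_{z,\alpha}}{\alpha!}(\theta-z)^\alpha .$$
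Part (a) is clear.

With probability at least $1/2$, the field $\zeta$ satisfies (3) and all $|G_{z,\alpha}|\le d\sqrt{d_2}$. On this event, Taylor's formula gives $\|\nabla^j(P_z-\zeta)\|\le Cd^3\delta^{3-j}$ on $B(z,\delta)$ for $j\le2$. Since $\psi-\zeta=\sum_z\omega_z(P_z-\zeta)$, we get $\|\nabla^j(\psi-\zeta)\|\le Cd^{11}\delta\le1/d$. ∎

### B.4 Tubular Coordinates

**Lemma 6.** *Let $r\le1/400$ be a sufficiently small absolute constant, and let $\mathcal U=\{a\in\mathbb R^{d_1}:\mathrm{dist}(a,\varphi(\mathbb T))<6r\}$. Every $a\in\mathcal U$ has a unique representation*
$$a=\varphi(\theta)+n,\qquad n\perp\mathrm{range}\,\nabla\varphi(\theta),\qquad|n|<6r.$$
*The map $a\mapsto\theta$ is smooth, and its first two derivatives are bounded by $C$. Lebesgue measure on $\mathcal U$ equals $e^{J(a)}\,d\theta\,dn$, where*
$$|J|+|\nabla J|+\|\nabla^2J\|\le Cm .$$

**Proof.** A nearest point gives existence. Suppose $\varphi(\theta)+n=\varphi(\theta')+n'$ are two representations, and put $t=\mathrm{dist}(\theta,\theta')$. Then $|\varphi(\theta)-\varphi(\theta')|\le12r$, so $t<1$ by (3). Normality and Taylor's formula give
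$$c^2t^2\le|\varphi(\theta')-\varphi(\theta)|^2=\langle n-n',\varphi(\theta')-\varphi(\theta)\rangle\le Crt^2.$$
For small $r$ this forces $t=0$.

Let $G=\nabla\varphi^\top\nabla\varphi$ and $H=G-\langle n,\nabla^2\varphi\rangle$. For small $r$, the eigenvalues of both $m\times m$ matrices lie in $[1/8,C]$. Apply the implicit function theorem to $\nabla\varphi(\theta)^\top(a-\varphi(\theta))=0$. It gives $\nabla\theta=H^{-1}\nabla\varphi^\top$. Differentiating and using (3) bounds $\nabla^2\theta$, and then the first two derivatives of $G$ and $H$ as functions of $a$.

In a local orthonormal frame of the normal bundle, the tangential part of $\partial a/\partial\theta$ is $\nabla\varphi\,G^{-1}H$. Hence $J=\log\det H-\frac12\log\det G$. Its first two derivatives are sums of traces of $m\times m$ matrices of bounded norm. ∎

## Appendix C. The Hard Targets

Let $\psi$ be a smooth map with $\|\nabla^j\psi\|\le C$ for $j\le2$, as in Lemma 5(b). For $x=(a,b)\in\mathcal U\times\mathbb R^{d_2}$, put
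$$w=b-\psi(\theta),\qquad s=\sqrt{|n|^2+|w|^2}.$$
The *tube* is $\{s<6r\}$ and the *core* is $\{s<r/2\}$. We reset $s=6r$ outside the tube. In the tube,
$$dx=e^{J(a)}\,d\theta\,dn\,dw .$$
For fixed $\theta$, the *ray* $s\mapsto(\varphi(\theta),\psi(\theta))+s\,e$, with $e=(n,w)/s$, is a straight line traversed at unit speed. Let $x_0=(\varphi(0),\psi(0))$.

We choose small absolute constants $\varepsilon_1\le1/4$ and then $\varepsilon_2\le r/4$. After that we choose $\beta=C_1d$, with a large absolute constant $C_1$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,r]$ and $\chi=1$ on $[2r,\infty)$. Let $U\in C^2$ satisfy $U(0)=0$, $|U''|\le1$, and

- $U'(s)=s$ on $[0,r]$, and $U'\ge r$ on $[r,3r]$;
- $U'(s)=4r-s$ on $[3r,4r-\varepsilon_2]$;
- $0\le U'\le\varepsilon_2$ on $[4r-\varepsilon_2,5r]$, and $U'=0$ on $[5r,\infty)$.

Define $\nu_\psi\propto e^{-f}$ by
$$f(x)=\beta U(s)+\chi(s)\,\frac{\beta\varepsilon_1}{2}|x-x_0|^2+(1-\chi(s))\,J(a). \tag{4}$$
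The last term is zero outside the tube. Off the compact set $\{s\le5r\}$,
$$f(x)=\beta U(5r)+\frac{\beta\varepsilon_1}2|x-x_0|^2. \tag{5}$$
On $\{s\le r\}$ the Jacobian cancels:
$$e^{-f}\,dx=e^{-\beta s^2/2}\,d\theta\,dn\,dw. \tag{6}$$

**Lemma 7.**

*(a) The target $\nu_\psi$ is $L$-smooth with $L=C\beta\ge\beta$, where $C$ does not depend on $C_1$.*

*(b) The core has mass at least $1-e^{-d}$. Conditionally on the core, $\theta$ is uniform, and the law of $(\theta,n,w)$ does not depend on $\psi$.*

*(c) The function $f$ has a global minimizer $(a_*,\psi(\theta_*))$, where $a_*$ and $\theta_*=\theta(a_*)$ do not depend on $\psi$.*

*(d) We have $C_{\mathsf P}(\nu_\psi)\le C(D^2/m^2+1/d)$.*

By (a) and (d), $LC_{\mathsf P}(\nu_\psi)\le Cc_1^2\kappa/c_0^2+C$. We fix $c_1$ so that this is at most $\kappa$. The dilation by $\sqrt L$ then maps $\nu_\psi$ into $\mathcal P(d,\kappa)$. We keep working in the undilated coordinates.

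### C.1 Proof of Lemma 7(a)–(c)

(a) By Lemma 6, the first two derivatives of $s^2$ are bounded by $C$ in the tube. The same holds for $s$ where $s\ge r/4$. Also $|x-x_0|\le C$ in the tube. So (4) and (5) give $f\in C^2$ and $\|\nabla^2f\|\le C\beta+Cm$.

(b) The second assertion follows from (6). For the first, take $\beta\ge8d/r^2$. By (6), Lemma 3(a) and Markov's inequality, the integral of $e^{-f}$ over the core is at least $\frac12(2\pi/\beta)^{d/2}$.

Off the core, $f\ge\beta r^2/8-Cm$. The tube lies in a ball of radius $C$, whose volume is at most $(C/d)^{d/2}$. Outside the tube we integrate (5), with $\beta\varepsilon_1\ge d$. The mass of the complement of the core is therefore at most
$$4\,e^{-\beta r^2/8+Cm}\,(C\beta/d)^{d/2}.$$
This is at most $e^{-d}$ for large $C_1$.

(c) Where $s\ge r$, we have $f\ge\beta r^2/2-Cm>f(x_0)$. Where $s\le r$, we have $f=\beta|n|^2/2+J(a)+\beta|w|^2/2$. So we take $w=0$ and let $a_*$ minimize the first two terms over $|n|\le r$. ∎

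### C.2 Proof of Lemma 7(d)

Write $\nu=\nu_\psi$. It suffices to consider smooth $u$ that are constant outside a compact set.

**Step 1: the core.** Let $\theta$ be uniform. Independently, let $(V_1,V_2)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$ have law $\mathcal N(0,I_d/\beta)$ conditioned on the ball of radius $r$. The latter law is $\beta$-strongly log-concave. By Lemma 3(c) and tensorization, the joint law has Poincaré constant at most $C(D^2/m^2+1/d)$.

Let $\Pi_\theta=I-\nabla\varphi\,G^{-1}\nabla\varphi^\top$ be the normal projection. The map
$$(\theta,V_1,V_2)\mapsto(\varphi(\theta)+\Pi_\theta V_1,\ \psi(\theta)+V_2)$$
is $C$-Lipschitz. So its image law $\mu$ has Poincaré constant at most $P:=C(D^2/m^2+1/d)$.

Integrating out the tangential part of $V_1$ and using (6), we find that $\mu$ is proportional to $p(s)\,\nu$, where
$$p(s)=\mathbb P\big(|\mathcal N(0,I_m/\beta)|^2\le r^2-s^2\big).$$
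We have $p\le1$ everywhere and $p\ge1/2$ on the core. Hence, if $\mathbb E_\mu u=0$,
$$\int_{\rm core}u^2\,d\nu\le2\int u^2p\,d\nu\le2P\int|\nabla u|^2\,d\nu. \tag{7}$$

**Step 2: three outer regions.** We claim that
$$\int|\nabla v|^2\,d\nu\ge\frac\beta4\int v^2\,d\nu \tag{8}$$
whenever $v$ is supported in one of the regions
$$\Omega_1=\{r/4<s<7r/2\},\qquad\Omega_2=\{3r<s<4r-\varepsilon_2\},\qquad\Omega_3=\{s>4r-2\varepsilon_2\}.$$
Expanding $|\nabla v-v\nabla h/2|^2\ge0$ and integrating by parts gives, in any dimension,
$$\int|\nabla v|^2e^{-h}\ge\int\Big(\frac14|\nabla h|^2-\frac12\,\mathrm{tr}\,\nabla^2 h\Big)v^2e^{-h}. \tag{9}$$

*On $\Omega_1$*, we have $U'\ge r/4$ and $\chi'\ge0$. The derivative of $f$ along a ray is therefore at least $\beta r/4-C\beta\varepsilon_1-Cm$. This is at least $\beta r/8$ if $\varepsilon_1$ is small and $C_1$ is large.

*On $\Omega_3$*, we have $\nabla f=\beta\varepsilon_1(x-x_0)+\beta U'(s)\nabla s$, with $|U'(s)\nabla s|\le C\varepsilon_2$. Moreover, $|x-x_0|\ge c$ there. Indeed, if $|x-x_0|\le t$ for a small $t$, then $|n|\le t$, and (3) gives $\mathrm{dist}(\theta,0)\le Ct$. It follows that $|w|\le Ct$ and $s\le Ct$. So $|\nabla f|\ge c\beta\varepsilon_1/2$ on $\Omega_3$, once $\varepsilon_2$ is small enough.

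On both regions we thus have $|\nabla f|\ge c\beta$, while $\mathrm{tr}\,\nabla^2f\le Cd\beta$. These constants do not depend on $C_1$. For large $C_1$, inequality (9) with $h=f$ gives (8).

*On $\Omega_2$*, the gradient may vanish, so we use concavity along rays instead. In polar coordinates for $(n,w)$, the law $\nu$ has density proportional to $e^{-h(s)}$ on each ray, where
$$h=f-J-(d-m-1)\log s.$$
Here $\chi=1$ and $U''=-1$, and rays are straight lines. Therefore
$$h''\le-\beta+\beta\varepsilon_1+Cm+\frac{d}{9r^2}\le-\frac\beta2$$
for large $C_1$. Apply (9) in dimension one on each ray, use $|\partial_sv|\le|\nabla v|$, and integrate over the rays. This gives (8).

**Step 3: patching.** The core and $\Omega_1,\Omega_2,\Omega_3$ correspond to intervals of $s$ that cover its range, with overlaps of constant length. Choose smooth functions $\rho_0,\dots,\rho_3$ of $s$, supported in these four regions respectively, with $\sum_i\rho_i^2=1$ and $\sum_i|\nabla\rho_i|^2\le C$. Pointwise,
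$$\sum_i|\nabla(\rho_iu)|^2=|\nabla u|^2+u^2\sum_i|\nabla\rho_i|^2.$$
Applying (8) to $\rho_1u$, $\rho_2u$ and $\rho_3u$ gives
$$\frac\beta4\int(1-\rho_0^2)u^2\,d\nu\le\int|\nabla u|^2\,d\nu+C\int u^2\,d\nu.$$
Since $\beta\ge8C$, it follows that
$$\int u^2\,d\nu\le2\int_{\rm core}u^2\,d\nu+\frac8\beta\int|\nabla u|^2\,d\nu.$$
Subtract a constant from $u$ so that $\mathbb E_\mu u=0$, and apply (7). We obtain $\mathrm{Var}_\nu(u)\le(4P+8/\beta)\,\mathbb E_\nu|\nabla u|^2$. ∎

## Appendix D. Proofs for General Algorithms

### D.1 Proof of Theorem 1

Draw $\psi$ as in Lemma 5, and let $\mathcal G$ be the event in Lemma 5(b). The algorithm may know every deterministic object in the construction. We treat its $N$ outputs as $N$ further queries. Let $K=C_A\sqrt{\log d}$, with the constant chosen in Step 2, and assume $Q<ND/(16K)$. This follows from the hypothesis of the theorem when $c_A$ is small.

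**Step 1: a simulated run.** Draw $N_0$ independent triples $(\theta_i,n_i,w_i)$ from the core law of Lemma 7(b), independently of $\zeta$ and the noise. Call $0,\theta_*,\theta_1,\dots,\theta_{N_0}$ the *seeds*, and declare them *accepted*. Whenever a point of $\mathbb T$ is accepted, we reveal all records within distance $\delta$ of it.

The records revealed at the seeds determine $x_0$, the minimizer, and the points
$$X_i=(\varphi(\theta_i)+n_i,\ \psi(\theta_i)+w_i).$$
We give these to the algorithm. We answer a query $x=(a,b)$ as follows.

- If $a\in\mathcal U$ and $\theta(a)$ is within distance $K$ of an accepted point, we accept $\theta(a)$ and answer according to (4). The revealed records suffice for this, by Lemma 5(a).
- Otherwise, we answer according to (5).

A query of the second kind is a *surprise* if $a\in\mathcal U$ and $|b-\zeta(\theta(a))|\le7r$.

On $\mathcal G$, a query of the second kind that is not a surprise lies outside the tube, so its answer is correct. On $\mathcal G$ and in the absence of surprises, the simulation is therefore a true run on $\nu_\psi$ with inputs drawn from the core. By Lemma 7(b), such inputs can be coupled with exact samples, with failure probability at most $N_0e^{-d}$.

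**Step 2: surprises are rare.** Consider a query of the second kind with $a\in\mathcal U$, and put $\theta=\theta(a)$. Condition on the triples, the internal randomness of the algorithm, and the records revealed so far.

Which records were revealed, and the query itself, are determined by this information. In particular, the simulation never tests whether a surprise has occurred. So the conditional law of $\zeta(\theta)$ is given by ordinary Gaussian conditioning on those records.

The coordinates remain independent. Each has conditional variance
$$\frac{\Gamma(0)-\gamma^\top\Sigma^{-1}\gamma}{d_2}.$$
Here $\Sigma/d_2$ is the covariance of the observations of that coordinate, and $\gamma/d_2$ is their covariance with that coordinate of $\zeta(\theta)$. The noise gives $\Sigma\succeq\delta^6I$.

The vector $\gamma$ has at most $d^4(Q+N+N_0+2)\le d^{C_A}$ entries. Each entry has the form $\pm\partial^\alpha\Gamma(\theta-z)$ with $\mathrm{dist}(\theta,z)>K-1$. By Lemma 3(d),
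$$\gamma^\top\Sigma^{-1}\gamma\le\delta^{-6}d^{C_A}\big(e^{-(K-1)^2/4}+e^{-m}\big)^2\le\frac12,$$
provided the constant in $K$ is large enough.

Since $\Gamma(0)\ge1$, each conditional variance is at least $1/(2d_2)$. We bound the Gaussian density by its maximum and multiply by the volume of a ball of radius $7r$. This bounds the conditional probability of a surprise by $(7r\sqrt{2e})^{d_2}\le e^{-d}$. So some surprise occurs with probability at most $(Q+N)e^{-d}$.

**Step 3: distant outputs are expensive.** Let $E_\psi$ be the following event:

- all inputs and outputs lie in the core;
- each $\theta(Y_i)$ is at distance more than $D/4$ from $0$, from $\theta_*$, from every $\theta(X_j)$, and from every other $\theta(Y_j)$.

By Lemmas 7(b) and 3(b), on $\mathcal G$,
$$\nu_\psi^{\otimes(N_0+N)}(E_\psi)\ge1-(N_0+N)e^{-d}-N(N_0+N+2)\,2^{-m}. \tag{10}$$

Suppose that $\mathcal G$ and $E_\psi$ hold in the simulation and that no surprise occurs. Each output lies in the core, so its torus coordinate was accepted. It is therefore joined to a seed by a path of accepted points with steps of length at most $K$.

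This path leaves the ball of radius $D/8$ around $\theta(Y_i)$. So it has a point in each annulus $\{jK\le\mathrm{dist}(\cdot,\theta(Y_i))<(j+1)K\}$ with $0\le j<\lfloor D/(8K)\rfloor$. These $N$ balls are disjoint and contain no seed. Hence
$$Q+N\ge N\lfloor D/(8K)\rfloor .$$
Since $D/(8K)\ge4$ for large $d$, this contradicts $Q<ND/(16K)$.

**Step 4: conclusion.** Let $\mathbb P_\psi$ be the law of the inputs and outputs in a true run on $\nu_\psi$. Steps 1–3 give
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,\mathbb P_\psi(E_\psi)\big]\le(Q+N+N_0)e^{-d}.$$
Since $\mathbb P(\mathcal G)\ge1/2$, some outcome in $\mathcal G$ satisfies
$$\mathbb P_\psi(E_\psi)\le2(Q+N+N_0)e^{-d}. \tag{11}$$
Comparing (10) with (11) proves the theorem. ∎

### D.2 Proof of Corollary 1

Take the map $\psi$ from (11). Let
$$F=\{(x,y):\ x\text{ and }y\text{ lie in the core, and }\mathrm{dist}(\theta(x),\theta(y))\le D/4\}. \tag{12}$$
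By the accuracy assumption, with probability at least $3/4-o(1)$ the output lies in the core and its torus coordinate is more than $D/4$ from both $0$ and $\theta_*$. The input lies in the core with probability $1-o(1)$. So (11) gives $\mathbb P((X_1,Y_1)\in F)\ge0.7$.

Under the product of the marginals, $F$ has probability at most $2^{-m}$, because $X_1\sim\nu_\psi$. Now apply (2). ∎

## Appendix E. Proofs for Reversible Chains

### E.1 Proof of Lemma 1

Reversibility is standard. For a $1$-smooth potential,
$$-f(x)+\langle v,\nabla f(x)\rangle\le-f(x-v)+|v|^2/2.$$
Exponentiating and integrating gives $\mathbb E_\nu e^{\langle v,\nabla f\rangle}\le e^{|v|^2/2}$. Averaging over $v\sim\mathcal N(0,I/2)$ gives $\mathbb E_\nu e^{|\nabla f|^2/4}\le2^{d/2}$.

The same bound holds for a standard Gaussian vector. By Jensen's inequality, it also holds for time averages of vectors of either kind. Each such vector therefore has norm at most $3\sqrt d$, except with probability $e^{-d}$.

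A Langevin increment or proposal has norm at most that of one such vector plus $\sqrt2$ times that of another. A Hamiltonian increment is the time integral of a velocity that is standard Gaussian at every time. For the Proximal Sampler, both $X_0-Y_0$ and $X_1-Y_0$ have law $\mathcal N(0,\eta I)$. In every case, the step exceeds $10\sqrt d$ with probability at most $2e^{-d}$. ∎

### E.2 Proof of Lemma 2

Let $\mathbf P$ be the transition operator, and let $V(x)=\mathbb E[\Delta(X_0,X_1)\mid X_0=x]$. Reversibility and antisymmetry give $\mathbb E[\Delta(X_0,X_1)\mid X_1]=-V(X_1)$. Therefore
$$\mathbb E\Big|\sum_{i<k}\Delta(X_i,X_{i+1})\Big|^2=k\,\mathbb E|\Delta(X_0,X_1)|^2-2\sum_{l=1}^{k-1}\Big\langle V,\sum_{i=0}^{l-1}\mathbf P^iV\Big\rangle_{L^2(\nu)} .$$
Each inner product is nonnegative, because $\mathbf P$ is self-adjoint and $\sum_{i<l}t^i\ge0$ for $t\in[-1,1]$. ∎

### E.3 Proof of Theorem 2

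Take $\nu=\nu_\psi$ with $\psi=0$. In the undilated coordinates, a short step has length at most $10\sqrt{d/L}$. This is at most $r$ when $C_1$ is large.

Call a pair $(x,y)$ *good* if both points lie in the core and $|x-y|\le r$. For a good pair, $|\varphi(\theta(x))-\varphi(\theta(y))|\le2r$, so (3) gives $\mathrm{dist}(\theta(x),\theta(y))<1$. Let $\Delta(x,y)$ be the unique lift of $\theta(y)-\theta(x)$ to $\mathbb R^m$ of norm less than $1$. For all other pairs, set $\Delta(x,y)=0$. This function is antisymmetric.

Let $1\le k\le D^2/1600$. All $k$ consecutive pairs are good except with probability
$$k(\kappa d)^{-2}+(k+1)e^{-d}\le0.01.$$
When they are all good, $\sum_{i<k}\Delta(X_i,X_{i+1})$ is a lift of $\theta(X_k)-\theta(X_0)$. By Lemma 2, its norm exceeds $D/4$ with probability at most $16k/D^2\le0.01$.

So $(X_0,X_k)$ lies in the set $F$ of (12) with probability at least $0.98$. The same is clear for $k=0$. On the other hand, $(\nu\otimes\nu)(F)\le2^{-m}$. Now apply (2) and recall that $D^2=c_1^2\kappa d/\log^2d$. ∎

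### E.4 Proof of Proposition 1

Chen et al. (2022, Theorem 4) show that a step of the Proximal Sampler contracts $\chi^2(\cdot\,\|\,\nu)$ by the factor $(1+\eta/C_{\mathsf P}(\nu))^{-2}$.

Let $\nu^Y$ be the density of $Y_0$, and put $S(y)=-\log\big((2\pi)^{d/2}\nu^Y(y)\big)\ge0$. Given $Y_0=y$, the law of $X_1$ is at most $e^{S(y)}\nu$. Hence
$$\mathsf{TV}\big(\mathsf{law}(X_k\mid Y_0=y),\nu\big)\le\tfrac12e^{S(y)/2}(1+1/\kappa)^{-(k-1)}.$$

The covariance of $Y_0$ is at most $(1+\kappa)I$, and Gaussians maximize entropy. So $\mathbb E\,S(Y_0)\le\bar S:=\frac d2\log(e(1+\kappa))$. Data processing and Markov's inequality now give
$$\mathsf{MI}_{\mathsf{TV}}(X_0;X_k)\le\mathsf{MI}_{\mathsf{TV}}(Y_0;X_k)\le\frac\epsilon2+\frac12e^{\bar S/\epsilon}(1+1/\kappa)^{-(k-1)} .$$
This is at most $\epsilon$ for the stated values of $k$. ∎

## References

- B. Axelrod, S. Garg, V. Sharan, G. Valiant. Sample amplification: increasing dataset size even when learning is impossible. *ICML*, 2020.
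- K. Ball. Markov chains, Riesz transforms and Lipschitz maps. *Geom. Funct. Anal.* 2, 1992.
- N. Bou-Rabee, S. Mitra, A. Wibisono. Tail-sensitive KL and Rényi convergence of unadjusted Hamiltonian Monte Carlo via one-shot couplings. arXiv:2601.09019, 2026.
- Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT*, 2022.
- S. Chewi, J. de Dios Pont, J. Li, C. Lu, S. Narayanan. Query lower bounds for log-concave sampling. arXiv:2304.02599, 2023.
- S. Chewi, M. Erdogdu, M. Li, R. Shen, M. Zhang. Analysis of Langevin Monte Carlo from Poincaré to log-Sobolev. *COLT*, 2022.
- P. Erdős, C. A. Rogers. Covering space with convex bodies. *Acta Arith.* 7, 1962.
- W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442, 2026.
- Y. He, C. Zhang. On the query complexity of sampling from non-log-concave distributions. *COLT*, 2025.
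- S. Khot, A. Naor. Nonembeddability theorems via Fourier analysis. *Math. Ann.* 334, 2006.
- J. Liang, S. Mitra, A. Wibisono. Characterizing dependence of samples along the Langevin dynamics and algorithms via contraction of $\Phi$-mutual information. *COLT*, 2025.
- G. Menz, A. Schlichting. Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape. *Ann. Probab.* 42, 2014.
- D. Micciancio, O. Regev. Worst-case to average-case reductions based on Gaussian measures. *SIAM J. Comput.* 37, 2007.
- J. Milnor, D. Husemoller. *Symmetric Bilinear Forms*. Springer, 1973.
- A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
- OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
- B. Simon. Semiclassical analysis of low lying eigenvalues, I. *Ann. Inst. H. Poincaré Sect. A* 38, 1983.
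- H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813, 2026.
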